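\documentclass{amsart}
\usepackage{amssymb,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\fn}[1]{\mathsf{#1}}
\newcommand{\ov}{\overline}
\newcommand{\as}[1]{\ulcorner #1\urcorner}
\newcommand{\W}{\mathcal{W}}
\newcommand{\TW}{T_{\mathcal{W}}}
\newcommand{\PRA}{\mathrm{PRA}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\ltN}{<_{\mathbb{N}}}

\begin{document}

\title{What Featherweight VeriFast Can Verify}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Featherweight VeriFast (FVF) is a formal model of the VeriFast program verifier. Vogels, Jacobs and Piessens proved it sound: a program that it accepts never accesses unallocated memory.

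However, soundness does not say which programs can be verified. We show that FVF rejects some short safe programs no matter how they are annotated.

In this article we extend FVF with VeriFast-style lemma routines and turn the soundness theorem into an equivalence. A program can be annotated so that it is accepted if and only if its safety is provable in a theory of arithmetic determined by the termination check for lemmas. Natural-number measures give exactly primitive recursive arithmetic, lexicographic measures give $\IS_2$, ordinals below $\varepsilon_0$ give Peano arithmetic, and arbitrary well-founded measures give every safe program. The theorem extends to contracts and entailments over user-defined predicates. The solver only has to decide linear integer arithmetic.
\end{abstract}

\maketitle

\section*{Introduction}

A modular verifier such as VeriFast checks a program against annotations written by its user. When the check fails on a correct program, the user would like to know whether better annotations exist. We answer this question for a core of VeriFast.

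Our starting point is Featherweight VeriFast (FVF) \cite{fvf}, a symbolic execution algorithm for programs with loops, recursion, pointer arithmetic and dynamic memory. The main theorem of \cite{fvf} is
\[
\fn{sym}\textsf{-}\fn{safe\_program}(c)\;\Rightarrow\;\fn{safe\_program}(c).
\]
Its authors make no claim of completeness, and they list lemma functions as future work. In fact the converse fails for two reasons that no solver can repair. FVF cannot unfold a predicate to an unbounded depth at one program point, and it cannot conclude that two allocations have different addresses.

We therefore add ghost code modelled on that of VeriFast: ghost variables, a command that names the arguments of a heap chunk, recursive lemma routines, and a built-in lemma stating that no address is owned twice. Acceptance of an annotated program remains decidable. Recursive lemmas need a termination check, which we parameterize by a set $\W$ of orders. Our main result, Theorem~\ref{thm:main}, states that
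\[
\text{$P$ has accepted annotations}\quad\Longleftrightarrow\quad \TW\vdash\text{``$P$ is safe''},
\]
where $\TW$ is arithmetic with the $\Pi_2$ induction rule along the orders in $\W$. With classical proof theory, this gives the following.
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textbf{Measures of lemma routines} & \textbf{Verifiable programs}\\
\hline
natural numbers & those provably safe in $\PRA$\\
tuples, ordered lexicographically & those provably safe in $\IS_2$\\
ordinals below $\omega_n$ & those provably safe in $\IS_n$\\
ordinals below $\varepsilon_0$ & those provably safe in $\mathrm{PA}$\\
all well-founded orders & all safe programs\\
\hline
\end{tabular}
\end{center}
Here $\omega_1=\omega$ and $\omega_{n+1}=\omega^{\omega_n}$. The last row is the full converse of soundness. It cannot be obtained with any recursively enumerable set of well-founded orders. The proofs in this article are not machine-checked.

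The article is organized as follows. Section~\ref{sec:lang} recalls the programming language, and Section~\ref{sec:arith} defines the theories $\TW$. Section~\ref{sec:sym} defines the verifier and states the main theorem, whose two directions are proved in Sections~\ref{sec:sound} and~\ref{sec:complete}. Section~\ref{sec:cons} derives the table and the negative results. Related work, including the origin of the techniques we use, is discussed in Section~\ref{sec:related}, and Section~\ref{sec:concl} concludes.

\section{The Programming Language}\label{sec:lang}

In this section, we recall the programs and assertions of \cite{fvf} and say what it means for a program to meet a specification.

\subsection{Syntax of Programs and Assertions}

A program consists of finitely many routine definitions $\kw{routine}\ r(\ov x)=c$ and a main command. Assertions use the built-in predicates $\mapsto$ and $\fn{mb}$, and user-defined predicates, which are given by possibly recursive definitions $\kw{predicate}\ q(\ov x)=a$. A pattern $?x$ binds $x$.

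\begin{defi}[Syntax]
With $z\in\mathbb Z$ and $n\in\mathbb N$,
\[
\begin{array}{r@{\ }l}
e::=& z\mid x\mid e+e\mid e-e \qquad\qquad b::= e=e\mid e<e\mid\lnot b\\
c::=& x:=e\mid c;c\mid \kw{if}\ b\ \kw{then}\ c\ \kw{else}\ c\mid\kw{while}\ b\ \kw{do}\ c\mid r(\ov e)\\
&\mid x:=\kw{malloc}(n)\mid x:=[e]\mid [e]:=e\mid\kw{free}(e)\\
a::=& b\mid p(\ov e,\ov{?x})\mid a*a\mid\kw{if}\ b\ \kw{then}\ a\ \kw{else}\ a
\qquad p::={\mapsto}\mid\fn{mb}\mid q
\end{array}
\]
\end{defi}

We write $\fn{true}$, $\fn{false}$ and $\kw{skip}$ for $0=0$, $0=1$ and $x:=x$. By nesting conditionals, we may use any quantifier-free linear formula as an assertion or as the condition of an $\kw{if}$.

\subsection{Concrete Execution}

A \emph{chunk} is an expression $p(\ov v)$ with integer arguments. A \emph{heap} is a finite collection of built-in chunks $\ell\mapsto v$ and $\fn{mb}(\ell,n)$, no two of which have the same name and the same address $\ell$. A \emph{store} maps variables to integers, and $\mathbf 0$ is the zero store.

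We use the small-step form of the semantics of \cite{fvf}. A \emph{configuration} is either $\fn{fail}$ or a tuple $(j,s,\kappa,h)$ of a program point, a store, a call stack and a heap. A call pushes the return point and the store, and enters the callee with store $\mathbf 0[\ov x:=\ov v]$. The command $\kw{malloc}(n)$ adds $\fn{mb}(\ell,n)$ and cells at $\ell,\dots,\ell+n-1$. Their contents are arbitrary, and so is $\ell>0$, provided that the result is a heap. Reading or writing a missing cell fails. Freeing $\ell$ removes a chunk $\fn{mb}(\ell,N)$ with $N\ge0$ and the $N$ cells starting at $\ell$, and fails if these are not all present.

A program is \emph{safe} if no run from the zero store and the empty heap fails. For $M\in\mathbb N$, an \emph{$M$-run} is a run of the variant semantics in which freeing also fails if $N>M$.

\subsection{Validity of Specifications}

A heap satisfies a user-defined predicate if it can be folded into that predicate in finitely many steps. We record the folding as a tree. The judgment $(s,F)\Downarrow_a s'$ says that the list of trees $F$ satisfies $a$ in store $s$, and that binding the patterns of $a$ gives $s'$.

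\begin{defi}[Trees]
A built-in chunk is a tree. If $\kw{predicate}\ q(\ov x)=a$ and $(\mathbf 0[\ov x:=\ov v],F)\Downarrow_a s'$, then the root $q(\ov v)$ with subtrees $F$ is a tree. Furthermore:
\begin{itemize}
\item $(s,[\,])\Downarrow_b s$ if $b$ is true in $s$;
\item $(s,[t])\Downarrow_{p(\ov e,\ov{?x})}s[\ov x:=\ov v]$ if $t$ is a tree with root $p(\llbracket\ov e\rrbracket_s,\ov v)$;
\item $(s,FF')\Downarrow_{a*a'}s''$ if $(s,F)\Downarrow_a s'$ and $(s',F')\Downarrow_{a'}s''$;
\item a conditional assertion behaves as the branch selected by $s$.
\end{itemize}
We write $\fn{mem}(F)$ for the multiset of built-in chunks occurring in $F$.
\end{defi}

A \emph{specification} $S$ consists of a program, predicate definitions, and parameters $\ov x$, a precondition $a$ and an optional postcondition $a'$ for the main command. We identify a bare program with the specification that has no parameters, precondition $\fn{true}$ and no postcondition. An entailment is a specification with main command $\kw{skip}$.

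\begin{defi}[Validity]
An \emph{input} of $S$ is a triple $\iota=(\ov v,F,s_1)$ such that $(\mathbf 0[\ov x:=\ov v],F)\Downarrow_a s_1$ and $\fn{mem}(F)$ is a heap. Runs from $\iota$ start with store $\mathbf 0[\ov x:=\ov v]$ and heap $\fn{mem}(F)$. The statement $\fn{Valid}_M(S)$ says that, for each input $\iota$:
\begin{enumerate}
\item no $M$-run from $\iota$ fails;
\item if $a'$ is present and an $M$-run from $\iota$ terminates with heap $h$, then there are $F'$ and $s_2$ with $(s_1,F')\Downarrow_{a'}s_2$ and $\fn{mem}(F')=h$.
\end{enumerate}
\end{defi}

The bound $M$ is needed because FVF's rule for $\kw{free}$ lists the cells of a block one by one. It matters only when a precondition supplies blocks of unbounded size.

\section{Arithmetic}\label{sec:arith}

In this section, we define the theories against which we measure the verifier, and we translate quantifier-free formulae into assertions.

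\subsection{Theories}

Since program values are integers, we let the variables of arithmetic range over $\mathbb Z$. This is a notational variant of the usual presentation over $\mathbb N$.

The language contains $0,1,+,-,<$. For any terms $t_0(\ov x)$ and $t_1(n,\ov x,z)$ built from earlier symbols, it also contains a function symbol $f$ with \emph{defining axiom}
\[
\bigl(n\le0\to f(n,\ov x)=t_0\bigr)\land\bigl(n>0\to f(n,\ov x)=t_1(n,\ov x,f(n-1,\ov x))\bigr).
\]
Thus terms denote the primitive recursive functions. Let $L$ be the set of true universal sentences of $(\mathbb Z,0,1,+,-,<)$. Primitive recursive arithmetic, $\PRA$, consists of $L$, the defining axioms, and quantifier-free induction. A formula is $\Pi_2$ if it has the form $\forall\ov x\exists\ov y\,\psi$ with $\psi$ quantifier-free.

An \emph{order} is a quantifier-free formula $\ov\beta\prec\ov\alpha$ in two tuples of equal length; we do not require transitivity. The order $\beta\ltN\alpha$ is $0\le\beta<\alpha$. Throughout, $\W$ is a set of orders that contains $\ltN$.

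\begin{defi}[The Theory $\TW$]
$\TW$ is the least theory that contains $L$ and the defining axioms and is closed under the rule
\[
\frac{\forall\ov\alpha\,\bigl(\forall\ov\beta\,(\ov\beta\prec\ov\alpha\to A(\ov\beta))\to A(\ov\alpha)\bigr)}{\forall\ov\alpha\,A(\ov\alpha)}
\]
for ${\prec}\in\W$ and $\Pi_2$ formulae $A$ with no free variables other than $\ov\alpha$.
\end{defi}

Parameters can be absorbed into the universal quantifiers of $A$. Hence $\TW$ is closed under the ordinary $\Pi_2$ induction rule and contains $\PRA$. If all orders in $\W$ are well-founded, then all theorems of $\TW$ are true.

We code lists, trees, configurations and runs by natural numbers in a standard way, so that components have smaller codes. Stores are restricted to the finitely many variables in use. Heaps are coded as finite sets: each heap has one code, the empty heap has code $0$, and removing a chunk decreases the code. Trees, inputs, runs and the relation $\Downarrow_a$ are then expressed by quantifier-free formulae. So $\fn{Valid}_M(S)$ and the sentence $\fn{Safe}(P)$ expressing safety are $\Pi_2$.

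For a program $P$, $\PRA$ proves $\fn{Valid}_M(P)\to\fn{Safe}(P)$. It proves the converse when $M$ bounds the sizes in the $\kw{malloc}$ commands of $P$.

\subsection{Formulae as Assertions}

We represent each function symbol $f$ by a user-defined predicate $G_f$ for its graph.

\begin{defi}[Formulae as Assertions]
Let $\varphi$ be quantifier-free. List the occurrences of defined symbols in $\varphi$, innermost first, and replace them one at a time by new variables $z_1,\dots,z_m$. When its turn comes, the $i$-th occurrence has the form $f_i(\ov e_i)$ with $\ov e_i$ linear. Let $\varphi^\circ$ be the linear formula that remains. Define
\[
\as\varphi=G_{f_1}(\ov e_1,?z_1)*\dots*G_{f_m}(\ov e_m,?z_m)*\varphi^\circ,
\]
\[
\begin{array}{l}
\kw{predicate}\ G_f(n,\ov x,y)=\\
\quad\kw{if}\ n\le0\ \kw{then}\ \as{y=t_0}\ \kw{else}\ G_f(n-1,\ov x,?z)*\as{y=t_1}.
\end{array}
\]
The names $G_f$ are reserved for these definitions.
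\end{defi}

If $\varphi$ is linear, then $\as\varphi$ is $\varphi$ itself.

\begin{lem}[Correctness of Graphs]\label{lem:graph}
For each $\varphi$, $\PRA$ proves that $(s,F)\Downarrow_{\as\varphi}s'$ implies that $\varphi$ is true in $s$.
\end{lem}
\begin{proof}
Only finitely many predicates $G_f$ are involved. In a given $F$, every node $G_f(\ov v,u)$ satisfies $u=f(\ov v)$, by the defining axioms and induction on the height of the node. So $\varphi^\circ$ has the truth value of $\varphi$.
\end{proof}

\section{Symbolic Execution}\label{sec:sym}

In this section, we introduce ghost code by example, define the verifier, and state the main theorem.

\subsection{Ghost Code by Example}

\begin{exa}[Two Safe Programs]\label{ex:progs}
Program $P_1$ is
\[
\fn x:=\kw{malloc}(0);\ \fn y:=\kw{malloc}(0);\ \kw{if}\ \fn x=\fn y\ \kw{then}\ [0]:=0\ \kw{else}\ \kw{skip}.
\]
Program $P_2$ allocates cells as long as they are adjacent, and then writes to one of them, chosen by reading uninitialized memory:
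\[
\begin{array}{l}
\fn{lo}:=\kw{malloc}(1);\ \fn{hi}:=\fn{lo}+1;\ \fn x:=\kw{malloc}(1);\\
\kw{while}\ \fn x=\fn{hi}\ \kw{do}\ (\fn{hi}:=\fn{hi}+1;\ \fn x:=\kw{malloc}(1));\\
\fn z:=\kw{malloc}(1);\ \fn y:=[\fn z];\\
\kw{if}\ \fn{lo}\le\fn y<\fn{hi}\ \kw{then}\ [\fn y]:=0\ \kw{else}\ \kw{skip}.
\end{array}
\]
\end{exa}

We will see that FVF accepts neither program. The second one needs a recursive \emph{lemma routine} that finds the cell at $\fn y$. Lemma routines can also prove facts that lie beyond the solver.

\begin{exa}[A Lemma Routine]
The following lemma shows that a product has only one value. The solver refutes the case $n\le0$. In the other case, the recursive call decreases $n$.
\[
\begin{array}{l}
\kw{predicate}\ \fn{mul}(n,x,y)=\kw{if}\ n\le0\ \kw{then}\ y=0\ \kw{else}\ \fn{mul}(n-1,x,?z)*y=z+x\\[.3em]
\kw{lemma}\ \fn{diff}(n,x,y,y')\ \ \kw{req}\ \fn{mul}(n,x,y)*\fn{mul}(n,x,y')*y\ne y'\ \ \kw{ens}\ \fn{false}=\\
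\quad\kw{open}\ \fn{mul}(n,x,y);\ \kw{open}\ \fn{mul}(n,x,y');\ \fn{diff}(n-1,x,y-x,y'-x)
\end{array}
\]
\end{exa}

\subsection{Syntax of Annotations}

Ghost commands may read any variable, but assign only \emph{ghost variables} $y$, which do not occur in the original program.

\begin{defi}[Ghost Code]
\[
\begin{array}{r@{\ }l}
g::=&y:=e\mid g;g\mid\kw{if}\ b\ \kw{then}\ g\ \kw{else}\ g\mid\kw{open}\ q(\ov e)\mid\kw{close}\ q(\ov e)\\
&\mid\kw{find}\ p(\ov e,\ov{?y})\mid l(\ov e)\\
\mathit{ldef}::=&\kw{lemma}\ l(\ov y)\ \kw{req}\ a\ \kw{ens}\ a=g
\end{array}
\]
For $p\in\{\mapsto,\fn{mb}\}$ there is a built-in lemma, without a body:
\[
\fn{clash}_p(\ell)\quad\kw{req}\ p(\ell,?v)*p(\ell,?v')\quad\kw{ens}\ \fn{false}.
\]
An \emph{elaboration} of a specification adds new predicates and lemma routines, gives each routine a contract and each loop an invariant, and inserts ghost commands.
\end{defi}

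The annotations of \cite{fvf} are the elaborations whose only ghost commands are $\kw{open}$ and $\kw{close}$.

\subsection{Symbolic Execution: Definition}

A symbolic state consists of a path condition, a store and a multiset of chunks, all built from linear terms over symbols. We assume a sound and complete solver for quantifier-free linear integer arithmetic. Section~\ref{sec:sound} uses only its soundness.

\emph{Assuming} a condition prunes the current path if the solver refutes the condition, and otherwise adds it to the path condition. A conditional command or assertion splits the path in two, assuming $b$ and $\lnot b$ respectively.

Assertions are processed from left to right. \emph{Producing} $b$ assumes it. Producing $p(\ov e,\ov{?x})$ adds a chunk, with fresh symbols for $\ov x$. \emph{Consuming} $b$ fails unless the solver proves it. Consuming $p(\ov e,\ov{?x})$ selects a chunk whose leading arguments provably equal $\ov e$, removes it and binds $\ov x$; it fails if there is no such chunk.\footnote{Selection is angelic, and allocated addresses are positive. We follow the explanatory text of \cite{fvf} on these points. Its displayed definitions have a demonic choice in $\fn{sconsume\_chunks}$ and omit positivity in the concrete rule for $\kw{malloc}$.}

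\begin{defi}[Symbolic Execution of Commands]\leavevmode
\begin{itemize}
\item An assignment updates the store. A read or write selects the cell concerned. Allocation adds the chunks of a block, with fresh symbols for its address $\ell$ and contents, and assumes $0<\ell$. Freeing $\ell$ selects a numeral $N\ge0$ and consumes $\fn{mb}(\ell,N)$ and the $N$ cells.
\item $\kw{open}$ consumes a chunk and produces the body of its predicate, in a store that binds the parameters. $\kw{close}$ does the reverse. $\kw{find}$ selects a chunk and binds the patterns, but leaves the chunk in place.
\item A call of a routine or lemma consumes the precondition in the store $\mathbf 0[\ov x:=\ov v]$, produces the postcondition in the resulting store, and restores the caller's store.
\item A loop consumes the invariant, gives fresh symbols to the variables assigned in its body, and splits. The \emph{body branch} discards all chunks, produces the invariant, assumes $b$, executes the body, consumes the invariant, and ends with a \emph{leak check} that no chunks remain. The \emph{exit branch} produces the invariant, assumes $\lnot b$ and continues. Bindings made by the invariant are discarded.
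\end{itemize}
Each routine, each lemma with a body, and the main command is checked from an empty heap, with fresh symbols for its parameters. The precondition is produced and the resulting store is saved. The body is executed from the store that binds just the parameters. Finally, the postcondition is consumed in the saved store and a leak check is performed. This last step is omitted for a main command without a postcondition.
\end{defi}

Apart from the new ghost commands, this is the algorithm of \cite{fvf}.

\subsection{Termination Checks}

The lemma routines of an elaboration are partitioned into a sequence of \emph{groups}. A lemma may call lemmas of earlier groups freely. Calls within a group are subject to one of two checks, chosen per group.

\begin{defi}[Termination Checks]\leavevmode
\begin{itemize}
\item In a group \emph{measured by} ${\prec}\in\W$, the leading parameters $\ov\alpha$ are never assigned. At a call within the group with leading arguments $\ov\beta$, the verifier checks that $\as{\ov\beta\prec\ov\alpha}$ could be consumed, without changing the state.
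\item In a \emph{structural} group, each precondition starts with a user-defined predicate assertion. The chunk produced for it is marked \emph{initial}, and the chunks obtained by opening the initial chunk are marked \emph{smaller}. A call within the group must select a smaller chunk for the first assertion of the callee's precondition.
\end{itemize}
\end{defi}

For linear orders such as $\ltN$ or the lexicographic order on $\mathbb N^k$, the first check amounts to a solver query.

\subsection{The Main Theorem}

An elaboration is \emph{accepted} if the selections can be made so that no path fails. Each selection has finitely many candidates, so acceptance is decidable once the orders used are given. A specification is \emph{$\W$-verifiable} if it has an accepted elaboration whose orders are in $\W$.

\begin{thm}[Soundness and Completeness]\label{thm:main}
A specification $S$ is $\W$-verifiable if and only if $\TW\vdash\fn{Valid}_M(S)$ for some $M$. In particular, a program $P$ is $\W$-verifiable if and only if $\TW\vdash\fn{Safe}(P)$.
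\end{thm}

The two directions are Propositions~\ref{prop:sound} and~\ref{prop:complete}.

\section{Soundness}\label{sec:sound}

In this section, we prove within $\TW$ that an accepted specification is valid. The proof in \cite{fvf} quantifies over sets of states, so we give a finitary one, in which each concrete run follows the paths explored by the verifier.

Fix an accepted elaboration of $S$ and successful selections. This gives finitely many finite \emph{execution trees}, whose nodes carry symbolic states. Let $M$ bound the numerals selected for $\kw{free}$. Every implication proved by the solver is a sentence of $L$. Case distinctions and inductions over nodes take place outside the theory.

\subsection{Activations}

An \emph{activation} consists of a node, an interpretation $I$ of its symbols that satisfies its path condition, and, for each chunk occurrence $\hat d$ at the node, a tree with root $I(\hat d)$. Its store is the symbolic store evaluated under $I$. An activation that assumes a true condition is never pruned, since the solver is sound.

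\begin{lem}[Consumption and Production]\label{lem:cp}
$\PRA$ proves the following for an activation with store $s$.
\begin{itemize}
\item[(C)] If it is about to consume $a$, it can be advanced past the consumption, giving up a list $F$ of its trees such that $(s,F)\Downarrow_a s'$, where $s'$ is its new store.
\item[(P)] If it is about to produce $a$, and $(s,F)\Downarrow_a s'$, it can be advanced past the production, extending $I$, taking over the trees $F$, and reaching store $s'$.
\end{itemize}
\end{lem}
\begin{proof}
By induction on $a$. At a conditional, follow the branch that is true under $I$. For (C), a consumed condition was proved by the solver and so is true under $I$. For the same reason, the tree of a selected chunk has the required root. For (P), a produced condition is true because $(s,F)\Downarrow_a s'$, and the fresh symbols of a produced chunk are interpreted by the arguments of the next root in $F$.
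\end{proof}

\subsection{Instrumented Execution}

An \emph{instrumented configuration} for an input $\iota=(\ov v,F,s_1)$ is a stack of activations. The bottom one belongs to the main command, and each of the others to a call or to one iteration of a loop. Every activation below the top is suspended just after consuming a precondition or an invariant. We require the following.
\begin{itemize}
\item[(W1)] The built-in chunks of all the trees together form a heap.
\item[(W2)] The store saved by a callee equals the store in which its caller finished consuming the precondition. The store saved by the main command is $s_1$.
\item[(W3)] An iteration lies in the body branch below the node at which its loop is suspended, and its interpretation extends the suspended one.
\item[(W4)] A lemma activation records its \emph{measure}: the values of $\ov\alpha$ or, in a structural group, the height of the first tree it received. In the latter case, the tree of an initial chunk has this height, and the trees of smaller chunks are lower.
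\end{itemize}
The \emph{erasure} of an instrumented configuration is the concrete configuration obtained by forgetting ghost variables and lemma activations, merging iterations with their enclosing activations, and taking the heap of (W1).

\begin{lem}[Progress]\label{lem:step}
There is a primitive recursive step function, depending on the allocator's choice, for which $\PRA$ proves the following. Each instrumented configuration that is not at the end of the main command steps to an instrumented configuration. A ghost step leaves the erasure unchanged. Any other step acts on the erasure as the next step of an $M$-run, and that step does not fail.
\end{lem}
\begin{proof}
By cases on the node of the top activation.

\emph{Assignments, conditionals and $\kw{find}$.} Follow the path that is true under $I$. Original commands do not read ghost variables, and ghost commands do not assign original ones.

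\emph{Memory commands.} For a read, write or $\kw{free}$, the selected chunks have the right addresses under $I$ and belong to the heap of (W1). So the concrete step succeeds, and we update these chunks as it does. A freed block has size at most $M$. For $\kw{malloc}$, interpret the fresh symbols by the allocator's choice.

\emph{Open and close.} For $\kw{open}$, replace the selected tree by its subtrees, using (P). For $\kw{close}$, put a new root above the list given by (C). The built-in chunks do not change.

\emph{Calls.} Apply (C) to the precondition, obtaining $F$. Push an activation of the callee whose parameter symbols are interpreted by the arguments, and apply (P) with $F$. This establishes (W2). A call of $\fn{clash}$ cannot be reached, since (C) would contradict (W1).

\emph{Returns.} Apply (C) to the postcondition, obtaining $F'$. By the leak check, the callee has no other trees. Pop it. By (W2), the caller can apply (P) with $F'$.

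\emph{Loops.} On entry, apply (C) to the invariant, obtaining $F$, and suspend. Let $s$ be the current store. Interpret the fresh symbols for the assigned variables by their values in $s$. If the condition is true in $s$, push an activation without trees in the body branch; otherwise resume in the exit branch. In both cases apply (P) with $F$. At the end of the body, (C) and the leak check give a new store $s$ and a new list $F$ containing all the trees of the iteration. Pop the iteration and repeat the same choice. This is possible because, by (W3), $s$ agrees with the suspended store on the variables not assigned in the body.

There are finitely many cases, and each is a primitive recursive operation on codes that preserves (W1)--(W4).
\end{proof}

\subsection{Termination of Ghost Code}

\begin{lem}[Termination of Lemmas]\label{lem:term}
$\TW$ proves that if the top activation of an instrumented configuration has just entered a lemma routine, then it returns after finitely many ghost steps.
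\end{lem}
\begin{proof}
By induction on the sequence of groups. Let $A(\ov\alpha)$ be the claim for activations of the current group with measure $\ov\alpha$. This is a $\Pi_2$ formula. Let $\prec$ be the order of the group, or $\ltN$ if the group is structural. By the rule of $\TW$, it suffices to derive $A(\ov\alpha)$ from $A(\ov\beta)$ for all $\ov\beta\prec\ov\alpha$.

We show that a top activation with measure $\ov\alpha$ returns from each node of its execution tree, working from the leaves to the root. Every step moves to a descendant or returns, except that a call must return first. Calls to earlier groups do so. A call within the group has a measure $\ov\beta\prec\ov\alpha$. In a measured group this follows from the termination check, (C) and Lemma~\ref{lem:graph}; in a structural group it follows from (W4). Hence such a call returns as well.
\end{proof}

\subsection{Soundness of Symbolic Execution}

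\begin{prop}[Soundness]\label{prop:sound}
If $S$ is $\W$-verifiable, then $\TW\vdash\fn{Valid}_M(S)$ for some $M$.
\end{prop}
\begin{proof}
We argue in $\TW$. By Lemma~\ref{lem:term} and the finiteness of the execution trees, finitely many ghost steps lead from any instrumented configuration to a non-ghost step or to the end of the main command.

Let $A(n)$ say that, for each input, each $M$-run of length $n$ ends in the erasure of an instrumented configuration for that input. This is a $\Pi_2$ formula. Applying (P) to the precondition gives $A(0)$. Lemma~\ref{lem:step} and the previous paragraph give $A(n)\to A(n+1)$. The induction rule yields $A(n)$ for all $n\ge0$, so no $M$-run fails.

If a run terminates and there is a postcondition, perform the remaining ghost steps and apply (C). By (W2) this gives $(s_1,F')\Downarrow_{a'}s_2$. By the leak check, $\fn{mem}(F')$ is the whole final heap.
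\end{proof}

\section{Completeness}\label{sec:complete}

In this section, we turn proofs into elaborations. First, we make the $\Pi_2$ theorems of $\TW$ available to symbolic execution. Then, we relate the symbolic heap to the code of a heap. Finally, we annotate the program so that it carries the code of its own run.

\subsection{Some Auxiliary Definitions}

We use the following conventions when writing ghost code. Each fragment has its own scratch variables. The code following a ghost conditional is copied into its branches as needed. Unknown arguments of new chunks are named using $\kw{find}$. A value that is still needed is saved before its variable is overwritten. To show acceptance, it suffices to exhibit one successful way of making the selections.

For each arity we define $\kw{predicate}\ \fn{Out}(\ov y)=\fn{true}$. Such a chunk can be created by $\kw{close}$ and removed by $\kw{open}$. So $\fn{Out}(\ov{?y})$ serves as an existential quantifier, and lets a lemma return values.

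To \emph{evaluate} a term or formula means to call $\fn{eval}_{f_i}(\ov e_i)$, defined below, for its occurrences of defined symbols in order, naming each result $z_i$.

\begin{lem}[Graph Lemmas]\label{lem:lib}
For each symbol $f$, there are accepted lemma routines, measured by $n$ under $\ltN$, with the following contracts:
\[
\begin{array}{lll}
\fn{eval}_f(n,\ov x)&\kw{req}\ \fn{true}&\kw{ens}\ G_f(n,\ov x,?y)\\
\fn{drop}_f(n,\ov x,y)&\kw{req}\ G_f(n,\ov x,y)&\kw{ens}\ \fn{true}\\
\fn{diff}_f(n,\ov x,y,y')&\kw{req}\ G_f(n,\ov x,y)*G_f(n,\ov x,y')*y\ne y'&\kw{ens}\ \fn{false}
\end{array}
\]
\end{lem}
\begin{proof}
By induction on the construction of $f$. Each body branches on $n\le0$. It calls lemmas for earlier symbols and, only if $n>0$, calls itself on $n-1$.

The body of $\fn{eval}_f$ evaluates $t_0$, or else calls itself and evaluates $t_1$. It then closes $G_f$. The body of $\fn{drop}_f$ opens the chunk and drops each resulting chunk.

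The body of $\fn{diff}_f$ opens both chunks. This gives two lists of chunks of the same shape, with results $z_i$ and $z_i'$. For $i=1,2,\dots$, it tests $z_i\ne z_i'$ and, if so, calls $\fn{diff}$ on the $i$-th pair. The arguments of this pair are provably equal because the earlier results are. The call ends the path, since it produces $\fn{false}$. If all results agree then $y=y'$, so that path is pruned too.
\end{proof}

A symbolic state \emph{holds the fact} $\varphi$ if it contains chunks for the occurrences of defined symbols in $\varphi$, and its path condition implies $\varphi^\circ$ for their results. Then $\as\varphi$ can be consumed. Conversely, after producing $\as\varphi$ the state holds $\varphi$. Different facts use different chunks, and linear facts use none.

Ghost code can discard a fact using $\fn{drop}$. It can distinguish cases on any quantifier-free $\varphi$, by evaluating $\varphi$ and branching on $\varphi^\circ$. It can also \emph{align} a collection of graph chunks: for each two chunks of the same $G_f$, it tests whether their arguments are equal and their results differ, and if so calls $\fn{diff}_f$.

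\begin{lem}[Alignment]\label{lem:align}
Suppose that a state holds $\chi_1,\dots,\chi_m$, that $\theta$ has been evaluated, and that $\bigwedge_i\chi_i\to\theta$ is a logical consequence of $L$. After the chunks involved are aligned, each remaining path holds $\theta$.
\end{lem}
\begin{proof}
Take an integer solution of the path condition. Because of the alignment, the chunks of each $G_f$ describe a partial function. Extend these to total functions on $\mathbb Z$. The result is a model of $L$ in which each $\chi_i$ and $\theta$ has the truth value of $\chi_i^\circ$ and $\theta^\circ$. Hence $\theta^\circ$ is true.
\end{proof}

\subsection{Theorems as Lemma Routines}

A sentence $\forall\ov x\exists\ov y\,\psi$, with $\psi$ quantifier-free, is \emph{realized} if there is an accepted lemma routine, with auxiliary lemmas and orders from $\W$, whose contract is
\[
l(\ov x)\quad\kw{req}\ \fn{true}\quad\kw{ens}\ \fn{Out}(\ov{?y})*\as\psi.
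\]
We use Herbrand's theorem in the following form.

\begin{lem}[Herbrand]\label{lem:herbrand}
Suppose that $\exists\ov y\,\psi(\ov x,\ov y)$ follows from $L$ and formulae $\pi_i=\forall\ov u\exists\ov v\,\psi_i(\ov u,\ov v)$, whose free variables are among $\ov x$. Here $\psi$ and the $\psi_i$ are quantifier-free. Then $L$ implies a formula
\[
\bigwedge_{j=1}^m\psi_{i_j}(\ov s_j,\ov v_j)\;\to\;\bigvee_{k=1}^{m'}\psi(\ov x,\ov t_k),
\]
where the $\ov v_j$ are distinct new variables, the $\ov s_j$ are terms in $\ov x,\ov v_1,\dots,\ov v_{j-1}$, and the $\ov t_k$ are terms in $\ov x,\ov v_1,\dots,\ov v_m$.
\end{lem}
\begin{proof}
Form an infinite sequence of such instances in which every pair $(i,\ov s)$ is eventually used. Suppose that $L$, these instances and all formulae $\lnot\psi(\ov x,\ov t)$ had a model. The values of the terms would form a substructure satisfying $L$, all $\pi_i$ and $\lnot\exists\ov y\,\psi$, which is impossible. The claim follows by compactness.
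\end{proof}

\begin{prop}[Realization]\label{prop:real}
Every $\Pi_2$ theorem of $\TW$ is realized.
\end{prop}
\begin{proof}
Let $R$ be the set of realized sentences. We prove three claims.

\emph{(i) Each defining axiom is in $R$.} Evaluate its matrix $D$. Call $\fn{eval}_f(n,\ov x)$ once more and align. Open the extra chunk and align again. The opened body equates the value of $f(n,\ov x)$ with that of $t_0$ or of $t_1(n,\ov x,f(n-1,\ov x))$, according to the sign of $n$. As in Lemma~\ref{lem:align}, each path therefore holds $D$. Drop the other chunks and close $\fn{Out}()$.

\emph{(ii) Each $\Pi_2$ consequence $\forall\ov x\exists\ov y\,\psi$ of $L\cup R$ is in $R$.} Apply Lemma~\ref{lem:herbrand}. For $j=1,\dots,m$, evaluate $\ov s_j$ into variables $\ov u_j$, call the lemma for $\pi_{i_j}$ on $\ov u_j$, and name its outputs $\ov v_j$. The state now holds $\ov u_j=\ov s_j$ and $\psi_{i_j}(\ov u_j,\ov v_j)$. Evaluate each $\ov t_k$ into variables $\ov y_k$, evaluate $\bigvee_k\psi(\ov x,\ov y_k)$, and align. By Lemma~\ref{lem:align}, each path holds this disjunction. Test the disjuncts in turn. If the $k$-th is true, close $\fn{Out}(\ov y_k)$ and drop all graph chunks except those of this disjunct. The path on which none is true is pruned.

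\emph{(iii) If the premise of the rule follows from $L\cup R$, then its conclusion is in $R$.} Let $A(\ov\alpha)=\forall\ov x\exists\ov y\,\psi(\ov\alpha,\ov x,\ov y)$. Then $\exists\ov y\,\psi(\ov\alpha,\ov x,\ov y)$ follows from $L\cup R$ and
\[
\pi_0=\forall\ov\beta,\ov u\,\exists\ov v\,\bigl(\ov\beta\prec\ov\alpha\to\psi(\ov\beta,\ov u,\ov v)\bigr).
\]
Build a lemma $l(\ov\alpha,\ov x)$ as in (ii), in a new group measured by $\prec$. For an instance of $\pi_0$, distinguish cases on $\ov\beta\prec\ov\alpha$. If it is true, the state holds this fact, so the termination check passes and we may call $l(\ov\beta,\ov u)$. If it is false, set $\ov v$ to zero. In both cases the state holds a fact that implies the instance, which is all that (ii) needs.

By (i) and (iii), every theorem of $\TW$ follows from $L\cup R$. Now apply (ii).
\end{proof}

\begin{lem}[Transfer]\label{lem:transfer}
Let $\varphi_i$ and $\psi_j$ be quantifier-free, and suppose
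\[
\TW\vdash\forall\ov x\,\Bigl(\bigwedge_i\varphi_i\to\exists\ov y\bigwedge_j\psi_j\Bigr).
\]
Then there is a ghost command that succeeds in any state holding the $\varphi_i$, assigns new variables $\ov y$, and replaces the facts $\varphi_i$ by the facts $\psi_j$. Other chunks are unaffected.
\end{lem}
\begin{proof}
Call a lemma realizing $\forall\ov x\exists\ov y\,(\bigwedge_i\varphi_i\to\bigwedge_j\psi_j)$ and name its outputs. Evaluate the $\psi_j$ and apply Lemma~\ref{lem:align}. Drop the chunks involved, except those of the $\psi_j$.
\end{proof}

We call such a command a \emph{transfer}. A transfer can keep or duplicate a fact, by listing it among the $\psi_j$. It can also move linear information into or out of the path condition. From now on, we leave implicit the dropping of facts that are no longer needed, and the opening and closing of $\fn{Out}$.

\subsection{Owning a Heap}

We describe a built-in chunk by a triple $d=(k,\ell,v)$ with $k\in\{0,1\}$. Let $\fn{chunk}(d)$ abbreviate $\kw{if}\ k=0\ \kw{then}\ \ell\mapsto v\ \kw{else}\ \fn{mb}(\ell,v)$. The formula $H=H'\oplus d$ says that $H$ and $H'$ code heaps, and that $H$ is $H'$ with the additional chunk $d$. It provably implies $0\le H'<H$. Define
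\[
\begin{array}{l}
\kw{predicate}\ \fn{own}(H)=\kw{if}\ H=0\ \kw{then}\ \fn{true}\ \kw{else}\\
\qquad\fn{Out}(?d,?H')*\as{H=H'\oplus d}*\fn{chunk}(d)*\fn{own}(H').
\end{array}
\]
By opening $\fn{own}(H)$, transferring and closing again, we can always obtain the fact that $H$ codes a heap.

\begin{lem}[Take and Put]\label{lem:takeput}
There are accepted lemma routines with the following contracts:
\[
\begin{array}{ll}
\fn{take}(H,d,H')&\kw{req}\ \fn{own}(H)*\as{H=H'\oplus d}\\
&\kw{ens}\ \fn{own}(H')*\fn{chunk}(d)\\[.3em]
\fn{put}(H,d)&\kw{req}\ \fn{own}(H)*0\le k\le1*\fn{chunk}(d)\\
&\kw{ens}\ \fn{Out}(?H')*\fn{own}(H')*\as{H'=H\oplus d}
\end{array}
\]
\end{lem}
\begin{proof}
The lemma $\fn{take}$ is measured by $H$ under $\ltN$. A transfer gives $H\ne0$. Open $\fn{own}(H)$, obtaining $\fn{chunk}(d_1)$, $\fn{own}(H_1)$ and $H=H_1\oplus d_1$. If $d_1=d$, a transfer gives $H_1=H'$ and we are done. Otherwise a transfer gives $H_2$ with
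\[
H_1=H_2\oplus d,\qquad H'=H_2\oplus d_1,\qquad 0\le H_1<H,\qquad H'\ne0.
\]
Call $\fn{take}(H_1,d,H_2)$ and close $\fn{own}(H')$.

For $\fn{put}$, distinguish whether $H$ contains a chunk with the name and address of $d$. If so, a transfer provides the arguments for $\fn{take}$, and we take that chunk and call $\fn{clash}$. If not, a transfer gives $H'\ne0$ with $H'=H\oplus d$, and we close $\fn{own}(H')$.
\end{proof}

\subsection{Absorbing and Emitting Assertions}

Next we convert between the predicates of the specification and $\fn{own}$. Stores $s,s'$ are kept in lists of ghost variables. The formula $H'=H\uplus\fn{mem}(F)$ includes that $H$ and $H'$ code heaps.

\begin{lem}[Absorb and Emit]\label{lem:absorb}
For each assertion $a$ over the predicates of $S$, there are ghost commands with the following effects.
\begin{enumerate}
\item Suppose that $a$ has been produced in store $s$ and that $\fn{own}(H)$ is present. Then $\fn{absorb}(a)$ replaces $\fn{own}(H)$ and the chunks of $a$ by $\fn{own}(H')$ and the fact
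\[
(s,F)\Downarrow_a s'\ \land\ H'=H\uplus\fn{mem}(F).
\]
It assigns $F$, $H'$ and $s'$, and $s'$ is the store that resulted from the production.
\item Suppose that $\fn{own}(H)$ is present and the state holds
\[
(s,F)\Downarrow_a s'\ \land\ H=H'\uplus\fn{mem}(F).
\]
Then $\fn{emit}(a)$ replaces these by $\fn{own}(H')$ and chunks that can all be removed by consuming $a$ in store $s$, with resulting store $s'$.
\end{enumerate}
\end{lem}
\begin{proof}
For the predicates $q$ of $S$, let $\fn{Tr}_q(t,\ov x)$ say that $t$ is a tree with root $q(\ov x)$. We use the lemma routines
\[
\begin{array}{ll}
\fn{absorb}_q(\ov x,H)&\kw{req}\ q(\ov x)*\fn{own}(H)\\
&\kw{ens}\ \fn{Out}(?t,?H')*\fn{own}(H')*\as{\fn{Tr}_q(t,\ov x)\land H'=H\uplus\fn{mem}(t)}\\[.3em]
\fn{emit}_q(t,\ov x,H,H')&\kw{req}\ \fn{own}(H)*\as{\fn{Tr}_q(t,\ov x)\land H=H'\uplus\fn{mem}(t)}\\
&\kw{ens}\ \fn{own}(H')*q(\ov x).
\end{array}
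\]
The two commands are defined by recursion on $a$. For a conditional, both branch on its condition in $s$. For $\fn{absorb}$, only the branch taken by the production survives.

For a boolean expression $b$, $\fn{absorb}$ finds $b$ implied by the path condition and transfers to the required fact, with $F$ empty. For $p(\ov e,\ov{?x})$, it names the pattern values by $\kw{find}$, calls $\fn{put}$ or $\fn{absorb}_p$, and transfers. For $a_1*a_2$, it absorbs both parts and combines the two facts by a transfer.

For $b$, $\fn{emit}$ transfers $b$, $H=H'$ and $s'=s$ to the path condition. For $p(\ov e,\ov{?x})$, a transfer yields the single tree of $F$ and the arguments of its root, which determine $s'$. It then calls $\fn{take}$ or $\fn{emit}_p$. For $a_1*a_2$, a transfer splits $F$ and supplies the intermediate store and heap, and both parts are emitted.

It remains to give the bodies of the lemmas. Let $a_q$ be the body of $q$. The lemma $\fn{absorb}_q$ opens $q(\ov x)$, runs $\fn{absorb}(a_q)$, and forms $t$ from $F$ by a transfer. These lemmas form one structural group, since each recursive call is on a chunk obtained by opening the initial one.

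The lemma $\fn{emit}_q$ obtains the subtrees $F$ of $t$ by a transfer, runs $\fn{emit}(a_q)$, and closes $q(\ov x)$. These lemmas form one group measured by $t$ under $\ltN$. Through the transfers we carry the fact that the trees of $F$ have codes in $[0,t)$, so each termination check passes.
\end{proof}

\subsection{Completeness of Symbolic Execution}

\begin{prop}[Completeness]\label{prop:complete}
If $\TW\vdash\fn{Valid}_M(S)$, then $S$ is $\W$-verifiable.
\end{prop}
\begin{proof}
Let $s$ be the list of original program variables, and let $\iota,w,\kappa,H$ be ghost variables. For a program point $j$, let $J_j(\iota,w,s,\kappa,H)$ say that $\iota$ is an input and $w$ is an $M$-run from $\iota$ ending in $(j,s,\kappa,H)$. We arrange that at $j$ the symbolic state contains
\[
\fn{At}_j=\fn{own}(H)*\as{J_j(\iota,w,s,\kappa,H)}.
\]
It contains nothing else, except for one fact kept by the main command and described below. The invariant of a loop with test at $j$ is $\fn{At}_j$. A routine $r(\ov x)$ with entry point $j_0$ and exit point $j_1$ gets the contract
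\[
\begin{array}{l}
\kw{req}\ \fn{Out}(?\iota,?\kappa,?w,?H)*\fn{own}(H)*\as{J_{j_0}(\iota,w,s_0,\kappa,H)}\\
\kw{ens}\ \fn{Out}(?w',?s',?H')*\fn{own}(H')*\as{J_{j_1}(\iota,w',s',\kappa,H')},
\end{array}
\]
where $s_0=\mathbf 0[\ov x:=\ov x]$. Its body starts by naming $\iota,\kappa,w,H$ and ends by closing $\fn{Out}(w,s,H)$. It never reassigns $\iota$ or $\kappa$.

We now pass from $\fn{At}_j$ to $\fn{At}_{j'}$ for each concrete step from $j$ to $j'$. In each case, the last transfer uses the $\PRA$-provable fact that a run can be extended by a step, and its outputs are assigned to $w$ and $H$.

\emph{Assignments and tests.} After an assignment, the old and new stores are related linearly. After the test of a conditional or loop, the path condition implies its outcome. In both cases a transfer gives $J_{j'}$. This also re-establishes a loop invariant at the end of the body, where the next program point is the loop test.

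\emph{Allocation.} After the command, name the contents of the new cells and call $\fn{put}$ on each new chunk. The resulting facts say that adding the block to $H$ gives a heap, and the path condition says that its address is positive. So the allocation is a concrete step, and a transfer gives $J_{j'}$.

\emph{Reads and writes.} By $\fn{Valid}_M(S)$, $\TW$ proves that $J_j$ implies the presence of the cell, since otherwise $w$ would extend to a failing run. So a transfer gives $v$ and $H'$ with $H=H'\oplus(0,\ell,v)$, where $\ell$ is the address. Take the cell, execute the command, put the cell back, and transfer.

\emph{Deallocation.} In the same way, a transfer gives $N$ with $0\le N\le M$ such that $H$ contains $\fn{mb}(\ell,N)$ and the $N$ cells. Branch on the $M+1$ values of $N$. In each branch, take these chunks and transfer to $J_{j'}$ for the remaining heap. On each path the $\kw{free}$ command then succeeds with the corresponding numeral.

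\emph{Calls.} A transfer gives the callee's fact $J_{j_0}$, for a longer run and a stack $\kappa'$. It also gives the fact that $\kappa'$ is $\kappa$ with $(j',s)$ pushed. The first fact and $\fn{own}(H)$ supply the precondition, and the second fact stays with the caller. The postcondition gives $J_{j_1}$ for the same $\iota$ and $\kappa'$. Together with the second fact, this transfers to $J_{j'}$.

\emph{The main command.} At the start, close $\fn{own}(0)$ and run $\fn{absorb}(a)$, obtaining $F$, $s_1$ and $H$. A transfer gives $\iota=(\ov v,F,s_1)$, where $\ov v$ are the initial values of the parameters, and the fact $J$ at the first program point, with the empty stack. We keep the fact about $\iota$ and the fact that $\kappa$ is empty, as one conjunction. No loop assigns the variables that it mentions.

If there is no postcondition, nothing more is required. Otherwise, at the end, $\fn{Valid}_M(S)$ lets us transfer to
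\[
(s_1,F')\Downarrow_{a'}s_2\ \land\ H=0\uplus\fn{mem}(F').
\]
Run $\fn{emit}(a')$, open $\fn{own}(0)$ and drop all facts. Since $s_1$ is the store saved by the verifier, consumption of $a'$ succeeds and leaves no chunks.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences}\label{sec:cons}

In this section, we instantiate $\W$. We then show that recursive lemmas and $\fn{clash}$ are both needed.

\subsection{Arbitrary Well-Founded Orders}

\begin{cor}[Full Completeness]
A specification $S$ is verifiable using well-founded orders if and only if $\fn{Valid}_M(S)$ is true for some $M$. One order besides $\ltN$ suffices. In particular, a program is verifiable using well-founded orders if and only if it is safe.

No recursively enumerable set of well-founded orders verifies all safe programs.
\end{cor}
\begin{proof}
For well-founded orders $\TW$ is true, which gives one direction. Conversely, write a true $\fn{Valid}_M(S)$ as $\forall x\,\exists u\,(u\ge0\land\psi(x,u))$ with $\psi$ quantifier-free. Let $(x',y')\prec(x,y)$ mean that $x'=x$, $y'=y+1$, $y\ge0$, and $\psi(x,u)$ is false for all $u\in[0,y]$. This relation is primitive recursive. It is well-founded because every $x$ has a witness.

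Let $A(x,y)$ be $y\ge0\to\exists u\,(u\ge0\land\psi(x,u))$. For $y\ge0$, either there is a witness in $[0,y]$ or $(x,y+1)\prec(x,y)$. So $\PRA$ proves the premise of the rule. Hence $T_{\{\ltN,\prec\}}$ proves $\fn{Valid}_M(S)$, and Theorem~\ref{thm:main} applies.

For recursively enumerable $\W$, the $\W$-verifiable programs are recursively enumerable. The safe programs are not, since a program can simulate a counter machine and fail when the machine halts.
\end{proof}

\subsection{Ordinal Measures}

Let $\W_1=\{\ltN\}$. For $n\ge2$, let $\W_n$ contain $\ltN$ and, for each $\alpha<\omega_n$, the standard order on the notations for ordinals below $\alpha$. An order may be replaced by a $\PRA$-provably isomorphic one without changing $\TW$. So $\W_2$ has the same strength as the lexicographic orders on $\mathbb N^k$, $k\ge1$.

Recall that $\IS_n$ is arithmetic with induction for $\Sigma_n$ formulae. Let $\mathrm{PRWO}(\alpha)$ be the schema saying that no primitive recursive sequence, with parameters, descends forever below $\alpha$. We use three classical results.
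\begin{itemize}
\item[(A)] $\IS_1$ and $\PRA$ have the same $\Pi_2$ theorems, and $\PRA$ is closed under the $\Pi_2$ induction rule \cite{parsons}.
\item[(B)] For $n\ge2$ and $\alpha<\omega_n$, $\IS_n$ proves transfinite induction up to $\alpha$ for $\Pi_2$ formulae \cite{mints,sommer}.
\item[(C)] Each $\Pi_2$ theorem of $\IS_n$ is provable in $\PRA+\mathrm{PRWO}(\alpha)$ for some $\alpha<\omega_{n+1}$. This is the ordinal analysis of $\IS_n$; see \cite{buss,sommer}.
\end{itemize}

\begin{cor}[Exact Strength]\label{cor:strength}
For $n\ge1$, a specification $S$ is $\W_n$-verifiable if and only if $\IS_n\vdash\fn{Valid}_M(S)$ for some $M$. For $n=1$, $\IS_1$ may be replaced by $\PRA$. For the orders $\bigcup_n\W_n$, the corresponding theory is $\mathrm{PA}$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $T_{\W_n}$ and $\IS_n$ have the same $\Pi_2$ theorems. For $n=1$ this is result (A). Let $n\ge2$. Result (B) gives $T_{\W_n}\subseteq\IS_n$. By result (C), it remains to prove $\mathrm{PRWO}(\omega^\gamma)$ in $T_{\W_n}$ for each $\gamma<\omega_n$.

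Let $f$ be a primitive recursive sequence. Say that $f$ \emph{stops at} $j$ unless $f(j+1)<f(j)$ as ordinal notations. For $\beta\le\gamma$ and $m\in\mathbb N$, let $A(\beta,m)$ say that, for all parameters of $f$, all notations $\delta$ and all $i\ge0$,
\[
f(i)<\delta+\omega^\beta\cdot m\;\to\;\exists j\ge i\,\bigl(f(j)<\delta\ \lor\ f\text{ stops at }j\bigr).
\]
The pairs $(\beta,m)$ are ordered lexicographically, in type $\omega\cdot(\gamma+1)<\omega_n$. We check the premise of the rule in $\PRA$.
\begin{itemize}
\item If $m=0$, take $j=i$.
\item If $m>1$, apply $A(\beta,m-1)$ with $\delta+\omega^\beta$ in place of $\delta$, and then $A(\beta,1)$.
\item If $m=1$ and $\beta=0$, then $f(i)\le\delta$, so $j=i$ or $j=i+1$ works.
\item If $m=1$ and $\beta>0$, then $f(i)<\delta+\omega^{\beta'}\cdot m'$ for some $\beta'<\beta$ and $m'$. Apply $A(\beta',m')$.
\end{itemize}
So $T_{\W_n}$ proves $A(\gamma,1)$, and $\delta=0$ gives $\mathrm{PRWO}(\omega^\gamma)$. The claim for $\mathrm{PA}$ follows by taking unions.
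\end{proof}

The hierarchy is strict already for programs without dynamic memory. Consider a program that searches for a proof of a contradiction in $\IS_n$, using counting loops to check each candidate, and executes $[0]:=0$ if it finds one. Its safety is equivalent in $\PRA$ to the consistency of $\IS_n$. This is provable in $\IS_{n+1}$ but not in $\IS_n$ \cite{hp}. So the program is $\W_{n+1}$-verifiable but not $\W_n$-verifiable.

\subsection{Necessity of the Extensions}

$\PRA$ proves the safety of both programs of Example~\ref{ex:progs}. For $P_2$, the invariant is that the cells at $\fn x$ and in $[\fn{lo},\fn{hi})$ are allocated. So both programs are $\W_1$-verifiable.

\begin{prop}[Incompleteness of FVF]
With any sound solver and well-founded orders, every accepted elaboration of $P_1$ uses $\fn{clash}$, and every accepted elaboration of $P_2$ uses recursive lemma routines. In particular, FVF accepts neither program under any annotation.
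\end{prop}
\begin{proof}
Without $\fn{clash}$, instrumented execution can proceed even if (W1) is dropped and the allocator repeats an address. Run $P_1$ in this way, with both allocations at address $1$. The run reaches $[0]:=0$, where the verifier has selected a points-to chunk. But no step has created one.

Suppose that $P_2$ has an accepted elaboration without recursion among its lemmas. Then there are constants $B,D,E$ with the following properties. When the loop exits, the only activation has at most $B$ trees. Every node of a tree has at most $D$ subtrees. The rest of the execution performs at most $E$ $\kw{open}$ steps.

A step lowers the depth of a cell only if it is an $\kw{open}$ step, and then by one. So the final write can select an old cell only if that cell had depth at most $E$ when the loop exited. There are at most $B(D+1)^E$ such cells. Choose a run in which $\fn{hi}-\fn{lo}$ exceeds this number. After the loop has exited, let the allocator initialize the cell at $\fn z$ with the address of a deeper cell in $[\fn{lo},\fn{hi})$. The final write cannot select that cell, contradicting Lemma~\ref{lem:step}.
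\end{proof}

\section{Related work}\label{sec:related}

\subsection{Soundness of symbolic execution}

The language and the algorithm are those of Vogels, Jacobs and Piessens \cite{fvf}. Our trees are explicit derivations of their heap refinement relation, and Lemma~\ref{lem:cp} adapts their lemmas on consumption and production. Lemma routines, the structural termination check, and the ideas behind $\kw{find}$ and $\fn{clash}$ come from the VeriFast tool \cite{proofs}.

Later work has extended soundness to more realistic settings. Jacobs \cite{foundational} certifies VeriFast's results in a proof assistant. Tamil Kumaran, L\"o\"ow and Gardner \cite{cse} give a mechanised theory of symbolic execution that includes logical functions, lemmas with measures, and an SMT encoding. So the soundness of measured lemmas is known. What Section~\ref{sec:sound} adds is a proof within $\TW$, which is the bound that Section~\ref{sec:complete} matches.

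\subsection{Relative completeness}

Cook \cite{cook} proved Hoare logic complete relative to an oracle for the true assertions. Tatsuta, Chin and Al Ameen \cite{tatsuta} did the same for separation logic, and Hostert et al.\ \cite{iris} have established completeness for Iris-based logics. These results concern program logics with a powerful assertion logic. Ours concerns an algorithm with a decidable solver, in which every inductive argument must be written as ghost code. Using the reachable states as an invariant, as in Proposition~\ref{prop:complete}, is the standard idea of such proofs.

\subsection{Logical characterizations of verifiers}

The closest work in aim is that of Elad, Murali and Shoham \cite{elad}. They show that fold/unfold reasoning is sound for a weak separation logic with nonstandard models, and complete for its theory-free, quantifier-free entailments. Murali et al.\ \cite{focomplete} give heap logics whose verification procedures are complete for a first-order semantics. These results characterize reasoning by unfolding and instantiation. Theorem~\ref{thm:main} covers user-supplied recursive lemmas, integer arithmetic and whole programs. We know of no earlier exact characterization of a verifier with these features.

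\subsection{Proof theory}

Bergstra and Tucker \cite{bt} studied Hoare logic over Peano arithmetic, and Das \cite{das} calibrated cyclic proofs against the theories $\IS_n$. Our arithmetical tools are classical. Alignment is Ackermann's elimination of function symbols, carried out by ghost code. Extracting a recursion from a $\Pi_2$ induction rule goes back to Parsons \cite{parsons}. The ordinal argument in Corollary~\ref{cor:strength} is Gentzen's; compare Tait's analysis of nested recursion \cite{tait}. Building the truth of a sentence into an order is a device due to Kreisel.

\section{Conclusion}\label{sec:concl}

We strengthened the soundness theorem of Featherweight VeriFast to an equivalence, for the verifier extended with lemma routines. A specification has accepted annotations exactly when it is provable by $\Pi_2$ induction along the orders that the termination check allows, with a bound on the size of freed blocks. The unextended verifier is incomplete, and no effective set of well-founded orders yields all safe programs.

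The elaborations that we construct show that annotations exist; they are not meant to be practical. It remains to mechanise the proofs, to bound the size of the annotations, and to determine how concurrency and the higher-order features of the full VeriFast tool change the picture.

\begin{thebibliography}{99}

\bibitem{bt} J.~A. Bergstra and J.~V. Tucker. Hoare's logic and Peano's arithmetic. \emph{Theoretical Computer Science} 22:265--284, 1983.

\bibitem{buss} S.~R. Buss. The witness function method and provably recursive functions of Peano arithmetic. In \emph{Logic, Methodology and Philosophy of Science IX}, pages 29--68. North-Holland, 1994.

\bibitem{cook} S.~A. Cook. Soundness and completeness of an axiom system for program verification. \emph{SIAM Journal on Computing} 7:70--90, 1978.

\bibitem{das} A.~Das. On the logical complexity of cyclic arithmetic. \emph{Logical Methods in Computer Science} 16(1), 2020.

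\bibitem{elad} N.~Elad, A.~Murali and S.~Shoham. Separating the wheat from the chaff: understanding (in-)completeness of proof mechanisms for separation logic with inductive definitions. \emph{Proc.\ ACM Program.\ Lang.} 10(POPL), Article 29, 2026.

\bibitem{hp} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{iris} J.~Hostert, Z.~Zhang, P.~Liu, S.~O. Gregersen, R.~Jung and J.~Tassarotti. Completeness of Iris-based program logics. ICFP 2026.

\bibitem{foundational} B.~Jacobs. Foundational VeriFast: pragmatic certification of verification tool results through hinted mirroring. arXiv:2601.13727, 2026.

\bibitem{proofs} B.~Jacobs, J.~Smans and F.~Piessens. VeriFast: imperative programs as proofs. VSTTE Workshop on Tools and Experiments, 2010.

\bibitem{mints} G.~E. Mints. Exact estimates of the provability of transfinite induction in the initial segments of arithmetic. \emph{Journal of Soviet Mathematics} 1:85--91, 1973.

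\bibitem{focomplete} A.~Murali, H.~Balakrishnan, A.~Councilman and P.~Madhusudan. FO-complete program verification for heap logics. arXiv:2601.06719, 2026.

\bibitem{parsons} C.~Parsons. On $n$-quantifier induction. \emph{Journal of Symbolic Logic} 37:466--482, 1972.

\bibitem{sommer} R.~Sommer. Transfinite induction within Peano arithmetic. \emph{Annals of Pure and Applied Logic} 76:231--289, 1995.

\bibitem{tait} W.~W. Tait. Nested recursion. \emph{Mathematische Annalen} 143:236--250, 1961.

\bibitem{cse} S.~Tamil Kumaran, A.~L\"o\"ow and P.~Gardner. An end-to-end theory for compositional symbolic execution: from expressive specifications to SMT. arXiv:2611.28916, 2026.

\bibitem{tatsuta} M.~Tatsuta, W.-N. Chin and M.~F. Al Ameen. Completeness and expressiveness of pointer program verification by separation logic. \emph{Information and Computation} 267:1--27, 2019.

\bibitem{fvf} F.~Vogels, B.~Jacobs and F.~Piessens. Featherweight VeriFast. \emph{Logical Methods in Computer Science} 11(3:19):1--57, 2015.

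\end{thebibliography}

\end{document}
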